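\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wl}{W^{1,2}_{\rm loc}(D)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The exact gauge condition for Dirichlet problems of semilinear elliptic systems with singular coefficients}
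\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for uniform well-posedness of the Dirichlet problem for semilinear elliptic systems with singular coefficients, when the nonlinearity is monotone in the unknown and Lipschitz in its gradient. The condition is the boundedness of an explicit family of gauge functions. This family also gives the best constant in the dependence on the boundary data.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60H30; secondary 35J57, 31C25.

\noindent
\emph{Key words and phrases.} Dirichlet processes, gauge functions, semilinear elliptic systems, Bellman equations, weak solutions.
\end{abstract}

\section{Introduction}

This paper determines, by probabilistic methods, when the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\A u=-f(x,u,\nabla u)&\text{in }D,\\
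u=\varphi&\text{on }\partial D
\end{cases}
\end{equation}
is well posed. Here $D\subset\R^d$ is a bounded domain, $u$ takes values in $\R^m$, and the operator
\[
\A u=\tfrac12\dv(a\nabla u)+\ip b{\nabla u}-\dv(\hat bu)+qu
\]
acts on each component. The matrix $a$ is measurable, symmetric and uniformly elliptic, and $b,\hat b,q$ may be unbounded. The operator is understood through the form
\[
\mathcal Q(u,\zeta)=\int_D\Big(\tfrac12\ip{a\nabla u}{\nabla\zeta}-\ip b{\nabla u}\zeta-u\ip{\hat b}{\nabla\zeta}-qu\zeta\Big)dx.
\]
Given real Borel functions $J$ and $k\ge0$, let $\FF(J,k)$ be the set of Borel maps $f:D\times\R^m\times\R^{m\times d}\to\R^m$ that are continuous in $y$ and satisfy:
\begin{itemize}
\item[(A.1)] $\ip{y_1-y_2}{f(x,y_1,z)-f(x,y_2,z)}\le-J(x)|y_1-y_2|^2$;
\item[(A.2)] $|f(x,y,z_1)-f(x,y,z_2)|\le k(x)|z_1-z_2|$;
\item[(A.3)] for each $r$, $\sup_{|y|\le r}|f(\cdot,y,0)|$ is in the Kato class $\K$ defined in Section 2.
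\end{itemize}
There is no restriction on the growth of $f$ in $y$.

For $f=0$, the problem is governed by the gauge, that is, the expectation of a Feynman--Kac functional at the exit time $\tau$ from $D$. See Chung and Zhao \cite{ChZ}, Chen and Zhao \cite{CZo} for $\hat b=0$, and Chen and Zhang \cite{CZg} for $\hat b\ne0$. Measure coefficients are treated in \cite{SYZ}, and the analytic regularity theory in \cite{Mo,Sa}.

Our starting point is the theorem of Zhang \cite[Theorem 5.1]{Z}. It gives existence and uniqueness when $m=1$, $f$ is bounded and independent of the gradient, and $\A-2J$ has a finite gauge. Gradient terms are admitted in \cite{Z} only when $\hat b=0$. A version with mixed boundary conditions is in \cite{YZ}.

Systems with $\hat b=0$ have been studied through backward stochastic differential equations (BSDEs) with random terminal time. This was done by Peng \cite{Pe}, Darling and Pardoux \cite{DP}, Briand et al.\ \cite{BDHPS}, and recently by Li, Zhang and Fan \cite{LZF} and Li and Fan \cite{LF}. Their weighted $L^p$ estimates lead to conditions at least as strong as
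\begin{equation}\label{Lp}
E^b_x\exp\Big\{p\int_0^\tau\Big(q-J+\frac{k^2}{2\lambda\min(p-1,1)}\Big)ds\Big\}<\infty\quad\text{for some }p>1.
\end{equation}
Here $\lambda(x)$ is the least eigenvalue of $a(x)$, and $E^b_x$ refers to the diffusion with drift $b$. For a single equation one can do better, since a Girsanov transform removes the gradient term \cite{BH}. That device is not available for systems.

We prove that for $m\ge2$ the problem is decided by the scalar operators
\begin{equation}\label{family}
\A^\beta=\A+\ip\beta\nabla-J+\frac{k^2-|\beta|^2}{2\lambda},\qquad|\beta(x)|\le k(x).
\end{equation}
Namely, \eqref{P} is well posed uniformly over $f\in\FF(J,k)$ if and only if $k^2$ has a bounded Green potential and the gauges of these operators are uniformly bounded (Theorem \ref{main2}). No integrability of $J$ or $k$ is assumed beforehand. The largest possible distance between two solutions is computed exactly.

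When $J,k^2\in\K$, it is enough that each gauge be finite at one point. If one of them is infinite, both existence and uniqueness fail in $\FF(J-\eps,k)$ for every $\eps>0$ (Theorem \ref{main1}). This $\eps$ cannot be removed from the assertion about uniqueness. The same results hold for $m=1$ without the last term of \eqref{family}, provided $k^2$ has a bounded potential. We recover Zhang's theorem, and our condition is strictly weaker than \eqref{Lp}, already for the Laplacian on a ball.

Several ideas used below are classical. The $h$-transform that removes $\hat b$ is taken from \cite{CZg,Z}. The use of the part of $\nabla u$ orthogonal to $u$ to bound $|u|$ goes back to Hartman \cite{Ha}, Schr\"oder \cite{Sch} and Fabry and Habets \cite{FH}; see also Kresin and Maz'ya \cite{KM}. We claim no novelty for the sufficiency of our condition for smooth ordinary differential systems. Our alternative for the Bellman equation is modelled on the half-eigenvalues of Lions \cite{Li}. The extremal systems come from the gauge invariance of magnetic Schr\"odinger operators, combined with the usual sawtooth construction for eikonal equations.

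The paper is arranged as follows. Section 2 contains the tools from Dirichlet processes. Section 3 relates the operators \eqref{family} to a Bellman equation. In Section 4 we prove an a priori estimate and an existence theorem that allows any subquadratic growth in the gradient, and we construct the extremal systems. Section 5 contains the main theorems and two examples at the threshold.

\section{Preliminaries}

Let $d,m\ge1$, and let $D$ be a bounded domain whose boundary is regular for the Laplacian. The symmetric Borel matrix $a$ is defined on $\R^d$ and satisfies
\[
\lambda_0|\xi|^2\le|\xi|_a^2:=\ip{a\xi}\xi\le\Lambda|\xi|^2,\qquad\lambda_0>0.
\]
For a matrix $z$ with rows $z^i$, put $|z|^2=\sum|z^i|^2$ and $|z|_a^2=\sum|z^i|_a^2$. Relations between measurable functions hold a.e., and $\xi/|\xi|=0$ if $\xi=0$.

Let $(X_t,\mathcal F_t,P_x)$ be the diffusion generated by $L_0=\frac12\dv(a\nabla)$. Let $M$ be its martingale part, so that $d\langle M^i,M^j\rangle=a_{ij}(X)\,dt$, and let $\tau$ be its exit time from $D$. Functions inside time integrals are evaluated at $X_s$. Put
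\[
P^D_tF(x)=E_x[F(X_t);t<\tau],\qquad GF(x)=E_x\int_0^\tau F\,ds,\qquad\Pi\varphi(x)=E_x\varphi(X_\tau).
\]
We use the following standard facts; see \cite{FOT,GT,LSW,St}.

\begin{itemize}
\item[(F.1)] The kernel $p^D(t,x,y)$ of $P^D_t$ is continuous, strictly positive on $D\times D$, and at most $Ct^{-d/2}e^{-|x-y|^2/(Ct)}$. The mean exit time from a ball of radius $r$ is at most $Cr^2$. For $r>0$, $\sup_xP_x(\sup_{s\le t}|X_s-x|>r)\to0$ as $t\to0$. Nonnegative $L_0$-harmonic functions satisfy the scale invariant Harnack inequality.
\item[(F.2)] For $t>0$, $P_x(\tau>t)\to0$ as $x\to\partial D$. The semigroup $P_t^D$ is strongly continuous on $C_0(D)$, and each $P_t^D$ is compact from $L^\infty(D)$ to $C_0(D)$. For continuous $\varphi$, the function $\Pi\varphi\in C(\bar D)\cap\Wl$ is $L_0$-harmonic with boundary values $\varphi$. For bounded $F$, $GF\in W_0^{1,2}(D)$ and $L_0GF=-F$.
\item[(F.3)] If $U\in C(D)\cap\Wl$ and $L_0U=-F\in L^1_{\rm loc}(D)$, then for a.e.\ $x$, $P_x$-a.s.\ for $t<\tau$,
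\begin{equation}\label{fuk}
U(X_t)=U(x)+\int_0^t\nabla U\,dM-\int_0^tF\,ds.
\end{equation}
\end{itemize}

Set $\eta_F(t)=\sup_xE_x\int_0^{t\wedge\tau}|F|\,ds$, and define
\[
\K=\{F:\eta_F(t)\to0\text{ as }t\to0\},\qquad\G=\{F:G|F|\text{ is bounded}\}.
\]
If $\sigma$ is the exit time from an open subset of $D$, the Markov property gives
\begin{equation}\label{kac}
S:=\sup_xE_x\int_0^\sigma|F|\,ds\le\eta_F(t)\Big(1+\frac{\sup_xE_x\sigma}t\Big),\qquad E_x\Big(\int_0^\sigma|F|\,ds\Big)^N\le N!\,S^N.
\end{equation}
In particular, $\K\subset\G\subset L^1_{\rm loc}(D)$. Khasminskii's lemma states that $\sup_xE_x\exp\int_0^{t\wedge\tau}|F|\,ds<\infty$ for $F\in\K$ and $t<\infty$. By (F.1), $F\in\K$ whenever, for some $\alpha>0$,
\begin{equation}\label{morrey}
\int_{D\cap B(x,r)}|F|\,dy\le Cr^{d-2+\alpha}\qquad(x\in D,\ r\le1).
\end{equation}
Thus $\K$ contains $L^p(D)$ if $p>d/2$ and $p\ge1$. Our standing assumption is
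\[
|b|^2,\ q\in\K,\qquad\hat b\in L^p(D)\ \text{ for some }p>d,\ p\ge2.
\]
It includes the coefficients considered in \cite{Z}.

\begin{definition}
Let $\varphi\in C(\partial D;\R^m)$. A \emph{solution} of \eqref{P} is a function $u\in C(\bar D)\cap\Wl$ such that $u=\varphi$ on $\partial D$, $f(\cdot,u,\nabla u)\in L^1_{\rm loc}(D)$, and $\mathcal Q(u^i,\zeta)=\int f^i(x,u,\nabla u)\zeta\,dx$ for all $i$ and all $\zeta\in C_c^\infty(D)$.
\end{definition}

The local Sobolev space is needed because even a harmonic function with continuous boundary values may have infinite energy. By approximation, any bounded $\zeta\in W^{1,2}$ with compact support in $D$ is an admissible test function.

\subsection{The Green operator}

\begin{lemma}\label{green}
\textup{(i)} If $F\in\K$, then $GF\in C_0(D)\cap\Wl$ and $L_0GF=-F$. If $\sup_n\eta_{F_n}(t)\to0$ as $t\to0$, then $\{GF_n\}$ is relatively compact in $C_0(D)$.

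\textup{(ii)} Let $U\in C(\bar D;\R^m)\cap\Wl$ and $L_0U=-F$. Suppose that for each $\eps>0$ we have $|F|\le F_\eps+\eps|\nabla U|^2$ with $F_\eps\in\G$. Then $F,|\nabla U|^2\in\G$, formula \eqref{fuk} holds for every $x\in D$ and $t\le\tau$, $U=\Pi U+GF$, and
\begin{equation}\label{energy}
\lambda_0G(|\nabla U|^2)\le\|U\|_\infty^2+2\|U\|_\infty G|F|.
\end{equation}
If all the $F_\eps$ lie in $\K$, so do $F$ and $|\nabla U|^2$.
\end{lemma}

\begin{proof}
(i) Since $\|GF-P^D_tGF\|_\infty\le\eta_F(t)$, continuity and compactness follow from \eqref{kac} and (F.2). The functions $G(F1_{|F|\le n})$ converge boundedly to $GF$. They are bounded in $\Wl$ by Caccioppoli's inequality, so the equation passes to the limit.

(ii) Choose $\eps$ with $8\eps\|U\|_\infty\le\lambda_0$. Apply It\^o's formula to $|U(X)-U(x)|^2$ up to localizing times, and absorb the term containing $\eps$. For a.e.\ $x$ and all $t\le\infty$ we obtain
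\[
\frac{\lambda_0}2E_x\int_0^{t\wedge\tau}|\nabla U|^2ds\le\sup_yE_y|U(X_{t\wedge\tau})-U(y)|^2+4\|U\|_\infty\eta_{F_\eps}(t).
\]
The left side is lower semicontinuous in $x$, so this holds for all $x$. Taking $t=\infty$ gives the assertion about $\G$. Letting $t\to0$ and using (F.1) gives the one about $\K$.

For any $x$, the Markov property and (F.1) give \eqref{fuk} between times $0<s<t<\tau$. The integrability just proved allows $s\downarrow0$ and $t\uparrow\tau$. Taking expectations in \eqref{fuk}, and in It\^o's formula for $|U(X)|^2$, proves the rest.
\end{proof}

Let $\B$ be the Banach space of scalar or vector functions $U\in C(\bar D)\cap\Wl$ with finite norm
\[
\|U\|_\B=\|U\|_\infty+\|G(|\nabla U|^2)\|_\infty^{1/2}.
\]
Call a Borel map $\Phi(x,y,z)$ \emph{subquadratic} if it is continuous in $(y,z)$ and, for all $r,\eps>0$, there is $F\in\K$ such that $|\Phi(x,y,z)|\le F(x)+\eps|z|^2$ for $|y|\le r$.

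\begin{lemma}\label{compact}
If $\Phi$ is subquadratic, then $U\mapsto G\Phi(\cdot,U,\nabla U)$ is continuous and compact on $\B$.
\end{lemma}

\begin{proof}
Let $\|U_n\|_\B\le r$ and $F_n=\Phi(\cdot,U_n,\nabla U_n)$. Then $\eta_{F_n}(t)\le\eta_F(t)+\eps r^2$, with $\eps$ arbitrary. By Lemma \ref{green}(i), a subsequence of $GF_n$ converges uniformly. By \eqref{energy} applied to differences, it converges in $\B$.

If $U_n\to U$ in $\B$, then $\nabla U_n\to\nabla U$ in $L^2(G(x,dy))$ for each $x$. Vitali's theorem identifies the limit as $G\Phi(\cdot,U,\nabla U)$.
\end{proof}

Put $\D_0=\{U\in C(\bar D)\cap\Wl:L_0U\in\K\}$. For $U\in\D_0$ we have $|\nabla U|^2\in\K$. For smooth $\Phi$, testing with $\partial_i\Phi(U)\zeta$ gives the chain rule
\begin{equation}\label{chain}
L_0\Phi(U)=\sum_i\partial_i\Phi(U)L_0U^i+\frac12\sum_{i,j}\partial_{ij}\Phi(U)\ip{a\nabla U^i}{\nabla U^j}.
\end{equation}
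Hence $\D_0$ is stable under products and smooth compositions.

\subsection{The $h$-transform and the gauge}

Take a ball $D'\supset\bar D$, and let $v\in W_0^{1,2}(D')$ solve $\dv(a\nabla v)=-2\dv(\hat b1_D)$. By the De Giorgi--Nash theorem, $v$ is H\"older continuous near $\bar D$. Caccioppoli's inequality then gives \eqref{morrey} for $|\nabla v|^2$. Put
\[
h=e^v,\qquad B=b-\hat b-a\nabla v,\qquad Q=q+\tfrac12|\nabla v|_a^2-\ip{b-\hat b}{\nabla v},
\]
so that $|B|^2,Q\in\K$. Expand $\mathcal Q(U/h,h\zeta)$ and use $\int\ip{\frac12a\nabla v+\hat b}{\nabla(U\zeta)}dx=0$. This gives
\begin{equation}\label{htr}
h\,\A(U/h)=L_0U+\ip B{\nabla U}+QU,\qquad U\in C(D)\cap\Wl.
\end{equation}
Let $\D=h^{-1}\D_0$. For $w\in\D$ and $V\in\D_0$ we have $\A w,|\nabla w|^2\in\K$. Moreover, \eqref{chain} and \eqref{htr} give
\begin{equation}\label{product}
\A(wV)=V\A w+wL_0V+\ip{w(b-\hat b)+a\nabla w}{\nabla V}.
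\end{equation}

Let $|\beta|^2,c^-\in\G$. To the operator $\A+\ip\beta\nabla+c$ we attach, for $t\le\tau$, the functional
\[
Z_t=\frac{h(X_t)}{h(X_0)}\exp\Big\{\int_0^t\ip{a^{-1}(B+\beta)}{dM}+\int_0^t\Big(Q-\ip\beta{\nabla v}+c-\tfrac12|a^{-1}(B+\beta)|_a^2\Big)ds\Big\}.
\]
This is the time-reversal functional of \cite{CZg}, in the form given to it in the proof of \cite[Theorem 5.1]{Z}. The \emph{gauge} is $g(x)=E_xZ_\tau$, with $g=1$ on $\partial D$. The operator is \emph{gaugeable} if $g(x)<\infty$ for some $x\in D$.

Suppose $hu$ is as in Lemma \ref{green}(ii) and $\int_0^\tau c^+ds<\infty$ $P_x$-a.s. By \eqref{htr} and It\^o's formula,
\begin{equation}\label{ito}
Z_tu(X_t)-\int_0^tZ_s\big(\A u+\ip\beta{\nabla u}+cu\big)ds,
\end{equation}
stopped at $\tau$, is a local martingale under $P_x$.

\begin{lemma}\label{gauge}
\textup{(i)} If $g(x)<\infty$, then $Z_\sigma\le CE_x[Z_\tau|\mathcal F_\sigma]$ for all stopping times $\sigma\le\tau$, so these variables are uniformly integrable. In this case $g<\infty$ a.e.

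\textup{(ii)} If $|\beta|^2,c\in\K$, then $\sup_xE_x\sup_{s\le t\wedge\tau}Z_s^2<\infty$ for $t<\infty$, and \eqref{ito} is a martingale for $u\in\D$.

\textup{(iii)} Let $S\in\D_0$, $\gamma\ge0$ and $\gamma^2\in\K$. If $S\le0$ on $\partial D$ and $L_0S\ge-\gamma|\nabla S|$ on $\{S>0\}$, then $S\le0$.
\end{lemma}

\begin{proof}
(i) Jensen's inequality gives $\inf g>0$. The strong Markov property gives $E_x[Z_\tau|\mathcal F_\sigma]=Z_\sigma g(X_\sigma)$. For the last assertion, take $\sigma=1\wedge\tau$ and use $p^D>0$.

(ii) Let $N$ be the stochastic integral in $Z$, and let $\mathcal E$ denote the stochastic exponential. By Khasminskii's lemma, $\langle N\rangle_{t\wedge\tau}$ and the time integral in $Z$ have all exponential moments, uniformly in $x$. So $\mathcal E(N)$ is a martingale. It has all moments, because $\mathcal E(N)^r=\mathcal E(2rN)^{1/2}e^{(r^2-r/2)\langle N\rangle}$. Doob's inequality gives the bound. By \eqref{kac}, the supremum of \eqref{ito} on $[0,t\wedge\tau]$ is then integrable.

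(iii) Suppose $S(x)=\max S>0$, and let $\sigma$ be the exit time from $\{S>0\}$. Apply (ii) with $\A=L_0$, $\beta=\gamma\nabla S/|\nabla S|$ and $c=0$. It gives $S(x)\le S(x)E_x[Z_t;t<\sigma]$. Since $E_xZ_{t\wedge\sigma}=1$ and $Z>0$, we get $\sigma>t$ a.s.\ for every $t$. This contradicts $\tau<\infty$.
\end{proof}

\section{Gauge functions and a Bellman equation}

Put $\chi=0$ if $m=1$, and $\chi=1$ if $m\ge2$. A \emph{control} is a Borel vector field $\beta$ with $|\beta|\le k$. Set
\[
c^\beta=\chi\frac{k^2-|\beta|^2}{2\lambda}-J,\qquad\A^\beta=\A+\ip\beta\nabla+c^\beta.
\]
The corresponding functional $Z^\beta$ and gauge $g^\beta$ are defined whenever $k^2,J^+\in\G$. For $s\ge0$ and $P\in\R^d$, let
\[
H(x,s,P)=\max_{|\beta|\le k(x)}\Big\{\ip\beta P+\chi\frac{k^2-|\beta|^2}{2\lambda}s\Big\},\qquad\HH w=\A w-Jw+H(x,w,\nabla w).
\]
The maximum is attained at a vector in the direction of $P$. Its length is $\min(k,\lambda|P|/s)$ if $\chi s>0$, and $k$ otherwise. Thus, for $w\ge0$, we have $\A^\beta w\le\HH w$ for all controls, with equality for one of them.

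The function $H$ enters through the inequality
\begin{equation}\label{key}
k\sqrt{|P|^2+t^2}\le H(x,s,P)+\frac{\lambda t^2}{2s},\qquad s>0,\ t\ge0,
\end{equation}
in which $t=0$ if $m=1$. To prove it, write the left side as $\max_{|\beta|\le k}\{\ip\beta P+t\sqrt{k^2-|\beta|^2}\}$ and use Young's inequality.

\begin{theorem}\label{alt}
Let $J,k^2\in\K$.

\textup{(I)} Suppose every $\A^\beta$ is gaugeable. Then, for $0\le F\in\K$ and $0<\psi\in C(\partial D)$, there is $w\in\D$, positive on $\bar D$, with $\HH w=-F$ and $w|_{\partial D}=\psi$. For all controls,
\begin{equation}\label{super}
E_x[Z^\beta_\tau\psi(X_\tau)]\le w(x).
\end{equation}
In particular, $\sup_{\beta,x}g^\beta(x)<\infty$.

\textup{(II)} Otherwise there are a control $\beta$, a function $0\le r\in\K$, and $\phi\in\D$ such that $\A^\beta\phi=r\phi$, $\phi>0$ in $D$, and $\phi=0$ on $\partial D$.
\end{theorem}

\begin{proof}
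For $W=hw\ge0$, identity \eqref{htr} gives $h\HH w=L_0W+\Gamma(x,W,\nabla W)$, where
\[
\Gamma(x,s,P)=\ip BP+(Q-J)s+H(x,s,P-s\nabla v).
\]
This function is positively homogeneous in $(s,P)$. Also $|\Gamma|\le\gamma|P|+\gamma^2s$ for some $\gamma\ge0$ with $\gamma^2\in\K$. For $t\in[0,2]$, put $t_1=t\wedge1$, $t_2=(2-t)\wedge1$ and
\[
\Gamma_t(x,s,P)=t_1\big[\Gamma(x,s^+,P)-t_2\gamma^2s^+\big].
\]
Consider in $\B$ the equation
\[
W=t_1\big[\Pi(h\psi)+G(hF)\big]+G\Gamma_t(\cdot,W,\nabla W).
\]
Its right side is continuous and compact in $(t,W)$ by Lemma \ref{compact}, and vanishes for $t=0$. Every solution lies in $\D_0$, and is nonnegative by Lemma \ref{gauge}(iii) applied to $-W$. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, one of two cases occurs.

In the first case there is a solution for $t=2$. Then $w=W/h\ge0$ satisfies $\A^\beta w\le\HH w=-F$. Formula \eqref{ito} and Fatou's lemma give \eqref{super}. So $w>0$, and every $\A^\beta$ is gaugeable.

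In the second case there are solutions $(t^n,W_n)$ with $\|W_n\|_\B\to\infty$. By homogeneity and compactness, a subsequence of $(t^n,W_n/\|W_n\|_\B)$ converges to some $(t,W)$ with
\[
W\ge0,\qquad\|W\|_\B=1,\qquad W=G\Gamma_t(\cdot,W,\nabla W).
\]
If $t\le1$, then $L_0W\ge-\gamma|\nabla W|$, and Lemma \ref{gauge}(iii) gives $W=0$. Hence $t>1$. So $\phi=W/h$ satisfies $\HH\phi=r\phi$ with $r=t_2\gamma^2$. Choose $\beta$ with $\A^\beta\phi=\HH\phi$. By Lemma \ref{gauge}(ii) and (F.1),
\[
\phi(x)=E_x\big[Z_1^\beta e^{-\int_0^1r\,ds}\phi(X_1);1<\tau\big]>0.
\]
If $g^\beta(x)$ were finite, \eqref{ito} and Lemma \ref{gauge}(i) would give $\phi(x)\le E_x[Z^\beta_\tau\phi(X_\tau)]=0$. So $\A^\beta$ is not gaugeable, and the two cases are those of the statement.
\end{proof}

If $|\beta|^2,c\in\K$, then $\A+\ip\beta\nabla+c$ satisfies our standing assumption, with the same $h$. We may therefore apply the results of this section to this single operator, by taking $J=k=0$.

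\begin{corollary}\label{spec}
Let $J,k^2\in\K$.

\textup{(i)} If every $\A^\beta$ is gaugeable and $0\le R\in\K$, then there is $\eps>0$ such that every $\A^\beta+\eps R$ is gaugeable.

\textup{(ii)} Fix $\beta$. The operator $T\zeta(x)=E_x[Z_1^\beta\zeta(X_1);1<\tau]$ is compact on $L^2(D)$. If $\eps\in\R$ and $\A^\beta+\eps$ is gaugeable, its spectral radius satisfies $\rho(T)\le e^{-\eps}$.
\end{corollary}

\begin{proof}
(i) Take $w$ from Theorem \ref{alt} with $F=R$, and put $\eps=1/\max w$. Then $(\A^\beta+\eps R)w\le0$. Now apply \eqref{ito} and Fatou's lemma.

(ii) By Cauchy--Schwarz, (F.1) and Lemma \ref{gauge}(ii), $T$ is bounded from $L^2$ to $L^\infty$. Hence it is Hilbert--Schmidt. Theorem \ref{alt} gives $w$, positive on $\bar D$, with $(\A^\beta+\eps)w=0$. Then $Tw\le e^{-\eps}w$, so $\|T^{j+1}\|_{L^2\to L^\infty}\le Ce^{-j\eps}$.
\end{proof}

\section{Semilinear systems}

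\subsection{An a priori estimate}

\begin{theorem}\label{apriori}
Let $k^2,J^+\in\G$ and $0\le F\in\G$. Suppose that $hu$ is as in Lemma \textup{\ref{green}(ii)} and that
\begin{equation}\label{diffineq}
-\ip u{\A u}\le F|u|-J|u|^2+k|u||\nabla u|.
\end{equation}
Then there is a control $\beta$ such that, whenever $g^\beta(x)<\infty$ and $\sigma\le\tau$ is a stopping time,
\begin{equation}\label{est}
|u(x)|\le E_x\Big[Z^\beta_\sigma|u(X_\sigma)|+\int_0^\sigma Z_s^\beta F\,ds\Big].
\end{equation}
\end{theorem}

\begin{proof}
Put $w=|u|$. On $\{w>0\}$, write $e=u/w$ and $\nabla u=e\otimes\nabla w+z^\perp$. Then $|\nabla u|^2=|\nabla w|^2+|z^\perp|^2$, and $z^\perp=0$ if $m=1$. By \eqref{chain} and \eqref{htr},
\[
\A w=\ip e{\A u}+\frac{|z^\perp|_a^2}{2w}.
\]
Let $\beta$ attain the maximum in $H(x,w,\nabla w)$. By \eqref{diffineq} and \eqref{key}, on $\{w>0\}$,
\begin{equation}\label{defect}
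\A^\beta w+F\ge H(x,w,\nabla w)+\frac{\lambda|z^\perp|^2}{2w}-k|\nabla u|\ge0.
\end{equation}

Let $\sigma_\delta$ be the exit time from $\{y\in D:|hu(y)|>\delta\}$. The norm on $\R^m$ agrees with a smooth function outside the ball of radius $\delta/2$, so \eqref{ito} applies to $w$ up to time $\sigma_\delta$. Thus $Z^\beta w(X)+\int Z^\beta F\,ds$, stopped at $\sigma\wedge\sigma_\delta$, is a local submartingale. We remove the localization by Lemma \ref{gauge}(i) and monotone convergence.

On $\{\sigma_\delta<\sigma\}$ we have $w(X_{\sigma_\delta})\le C\delta$. This gives \eqref{est} up to an error $C\delta g^\beta(x)$. Let $\delta\to0$.
\end{proof}

Let $k^2,J^+\in\G$, and let $u_1,u_2$ be solutions for the same $f\in\FF(J,k)$, with boundary data $\varphi_1,\varphi_2$. By (A.2), (A.3) and \eqref{htr}, Lemma \ref{green}(ii) applies to each $hu_i$. The difference satisfies \eqref{diffineq} with $F=0$. Hence, for some control $\beta$,
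\begin{equation}\label{stab}
|u_1(x)-u_2(x)|\le E_x\big[Z_\tau^\beta|\varphi_1-\varphi_2|(X_\tau)\big]\qquad\text{whenever }g^\beta(x)<\infty.
\end{equation}
By Lemma \ref{gauge}(i) and continuity, uniqueness holds as soon as every $\A^\beta$ is gaugeable.

\subsection{Existence}

The next theorem requires neither (A.1) nor (A.2).

\begin{theorem}\label{exist}
Let $J,k^2\in\K$, and suppose every $\A^\beta$ is gaugeable. Let $f$ be subquadratic and satisfy, for some $0\le F\in\K$,
\begin{equation}\label{growth}
\ip y{f(x,y,z)}\le F(x)|y|-J(x)|y|^2+k(x)|y||z|.
\end{equation}
Then \eqref{P} has a solution for every $\varphi\in C(\partial D;\R^m)$.
\end{theorem}

\begin{proof}
Take $w$ from Theorem \ref{alt}, with this $F$ and with $\psi=1+|\varphi|$. By \eqref{product}, $u=wV$ is a solution if $V\in\D_0^m$ has boundary values $\varphi/w$ and satisfies $L_0V=-\Phi(x,V,\nabla V)$, where
\[
\Phi(x,y,z)=z\ell+\frac{y\A w+f(x,wy,wz+y\otimes\nabla w)}w,\qquad\ell=b-\hat b+\frac{a\nabla w}w.
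\]
We have $|\ell|^2\in\K$, and $\Phi$ is subquadratic.

Let $|y|\ge1$. Put $e=y/|y|$ and $P=z^{\mathsf T}e$, and write $z=e\otimes P+z^\perp$. By the triangle inequality and \eqref{key} with $s=|y|w$,
\begin{align*}
k|wz+y\otimes\nabla w|&\le kw|P|+k\sqrt{|y|^2|\nabla w|^2+w^2|z^\perp|^2}\\
&\le kw|P|+|y|H(x,w,\nabla w)+\frac{\lambda w|z^\perp|^2}{2|y|}.
\end{align*}
Together with \eqref{growth} and $\HH w=-F$, this yields
\begin{equation}\label{hart}
\ip y\Phi\le(|\ell|+k)|z^{\mathsf T}y|+\frac\lambda2|z|^2+\frac Fw(|y|-|y|^2)\le(|\ell|+k)|z^{\mathsf T}y|+\frac12|z|_a^2.
\end{equation}

Suppose that $V=t[\Pi(\varphi/w)+G\Phi(\cdot,V,\nabla V)]$ in $\B$, for some $t\in[0,1]$. Put $S=(|V|^2-1)/2\in\D_0$. On $\{S>0\}$, \eqref{chain} and \eqref{hart} give
\[
L_0S=\tfrac12|\nabla V|_a^2-t\ip V\Phi\ge-(|\ell|+k)|\nabla S|.
\]
By Lemma \ref{gauge}(iii), $|V|\le1$. For $|y|\le1$ we have $|\Phi|\le F'+\lambda_0|z|^2/4$ with $F'\in\K$, so \eqref{energy} bounds $\|V\|_\B$ independently of $t$. Lemma \ref{compact} and the Leray--Schauder theorem now give a solution with $t=1$.
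\end{proof}

If $J,k^2\in\K$, every $f\in\FF(J,k)$ is subquadratic and satisfies \eqref{growth} with $F=|f(\cdot,0,0)|$.

\subsection{Extremal linear systems}

In this subsection $J,k^2\in\K$, and a control $\beta$ is fixed. Put $\kappa=\chi\sqrt{k^2-|\beta|^2}$. A \emph{phase} is a function $\theta\in\D_0$ whose gradient has compact support in $D$. If $m=1$, only $\theta=0$ is allowed. Define
\[
r_\theta=\frac{\kappa^2}{2\lambda}-\kappa|\nabla\theta|+\frac12|\nabla\theta|_a^2.
\]
This is a nonnegative function in $\K$.

\begin{lemma}\label{rotate}
Let $\theta$ be a phase and $R\in\K$. Suppose that $w\in\D$ is positive in $D$ and $(\A^\beta-r_\theta-R)w=0$. Then there is $f\in\FF(J+R,k)$, linear in $(y,z)$, such that $u=(w\cos\theta,w\sin\theta,0,\dots,0)$ satisfies $\A u=-f(x,u,\nabla u)$. For $m=1$, read $u=w$.
\end{lemma}

\begin{proof}
Identify the first two coordinates with $\mathbb C$, so that $u=we^{i\theta}$. Put $\alpha=\kappa\nabla\theta/|\nabla\theta|$ and
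\[
\omega=-L_0\theta-\ip{b-\hat b+\beta}{\nabla\theta}-\frac{\ip{a\nabla\theta-\alpha}{\nabla w}}w.
\]
Since $w$ is bounded below on the support of $\nabla\theta$, we have $\omega\in\K$. In these coordinates, define
\[
f(x,y,z)=\sum_{j=1}^d(\beta_j-i\alpha_j)z_j-(J+R)y+i\omega y,\qquad y\in\mathbb C,\ z\in\mathbb C^d.
\]
In the remaining coordinates, let $f^l=-(J+R)y^l$. If $m=1$, then $\alpha=\omega=0$ and everything is real.

Multiplication by $i\omega$ is skew-symmetric, which gives (A.1). The bound $|\beta|^2+|\alpha|^2\le k^2$ gives (A.2), and (A.3) is clear. By \eqref{product} and \eqref{chain}, the imaginary part of $e^{-i\theta}(\A u+f)$ vanishes by the choice of $\omega$. Its real part is
\[
\A w+\ip\beta{\nabla w}+\big(\kappa|\nabla\theta|-\tfrac12|\nabla\theta|_a^2-J-R\big)w=(\A^\beta-r_\theta-R)w=0.\qedhere
\]
\end{proof}

The equation $r_\theta=0$ need not have a solution in $\D_0$. Approximate solutions will be enough.

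\begin{lemma}\label{phase}
For each $x\in D$ there are phases $\theta_n$ with compact support in $D$ such that $Gr_{\theta_n}(x)\to0$ and $Gr_{\theta_n}\to0$ a.e.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Let $e$ be a Borel unit eigenvector of $a$ for the eigenvalue $\lambda$, and put $\xi=\kappa e/\lambda$. Expanding the square shows that
\[
r_\theta\le\tfrac12\min_\pm|\nabla\theta\mp\xi|_a^2.
\]
The finite measure $\mu=G(x,dy)$ has a locally bounded density on $O=D\setminus\{x\}$, and $\xi\in L^2(\mu)$. It suffices to make $\min_\pm|\nabla\theta\mp\xi|$ small in $L^2(\mu)$.

First approximate $\xi$ in $L^2(\mu)$ by a field that equals constants $\xi_I$ on finitely many nonoverlapping closed cubes $I\subset O$, and vanishes elsewhere. Put
\[
\theta(y)=\min\{\dist(\ip{\xi_I}y,\delta\mathbb Z),\ \dist(y,\partial I)\}\quad\text{on }I,
\]
and $\theta=0$ off the cubes. The gradient of $\theta$ is bounded independently of $\delta$. It equals $\pm\xi_I$ a.e.\ in $I$, outside the $\delta$-neighbourhood of $\partial I$. For small $\delta$, we thus have a Lipschitz function with compact support in $O$ that has the required property.

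Next we pass to $\D_0$. For $\zeta\in C_0(D)$, the functions
\[
\zeta^t=\frac1t\int_0^tP_s^D\zeta\,ds=\frac1tG(\zeta-P_t^D\zeta)
\]
lie in $\D_0$ and tend uniformly to $\zeta$ as $t\to0$. By the spectral theorem, they also converge in $W_0^{1,2}(D)$ if $\zeta$ belongs to this space.

Take $\zeta\in C_c(O)$ equal to $1$ on the support of $\theta$, and $s$ with $\|\zeta^s-\zeta\|_\infty<1/3$. Let $\Phi$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Then the functions $\Phi(\zeta^s)\theta^t$ are phases supported in a fixed compact subset of $O$, and they tend to $\theta$ in $W^{1,2}$ as $t\to0$. This proves the first assertion.

Finally, $\int p^D(1,x,y)Gr_{\theta_n}(y)\,dy\le Gr_{\theta_n}(x)\to0$. A subsequence therefore satisfies the second assertion.
\end{proof}

\begin{lemma}\label{lower}
Let $0\le R\in\K$, and suppose $\A^\beta-R$ is gaugeable. Let $0<\psi\in C(\partial D)$ and $x\in D$. Then there are linear $f_n\in\FF(J,k)$ and corresponding solutions $u_n$, with boundary data $(\psi,0,\dots,0)$, such that
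\[
\liminf_n|u_n(x)|\ge E_x\big[Z_\tau^\beta e^{-\int_0^\tau R\,ds}\psi(X_\tau)\big].
\]
\end{lemma}

\begin{proof}
Take $\theta_n$ from Lemma \ref{phase}. The operator $\A^\beta-r_{\theta_n}-R$ is gaugeable. Theorem \ref{alt} gives a positive $w_n$ that it annihilates, with boundary values $\psi$ and
\[
w_n(x)\ge E_x\big[Z_\tau^\beta e^{-\int_0^\tau(R+r_{\theta_n})ds}\psi(X_\tau)\big].
\]
Lemma \ref{rotate} gives $f_n$ and $u_n$ with $|u_n|=w_n$. Since $\int_0^\tau r_{\theta_n}ds\to0$ in $L^1(P_x)$, Fatou's lemma completes the proof.
\end{proof}

\section{Semilinear elliptic systems with singular coefficients}

We call $\FF(J,k)$ \emph{uniformly well posed} if \eqref{P} has a unique solution for all $f\in\FF(J,k)$ and $\varphi\in C(\partial D;\R^m)$, and
\[
\|u_1-u_2\|_\infty\le C\|\varphi_1-\varphi_2\|_\infty
\]
with $C$ independent of $f$. For $0\le\psi\in C(\partial D)$, let $\Delta_\psi(x)$ be the supremum of $|u_1(x)-u_2(x)|$ over all $f\in\FF(J,k)$ and all pairs of solutions for $f$ with $|\varphi_1-\varphi_2|\le\psi$.

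\subsection{The main theorems}

\begin{theorem}\label{main1}
Let $J,k^2\in\K$. The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] For every control $\beta$ there is $x\in D$ with $E_xZ_\tau^\beta<\infty$.
\item[\textup{(b)}] The class $\FF(J,k)$ is uniformly well posed.
\item[\textup{(c)}] For some $\eps>0$, problem \eqref{P} has at most one solution for all $f\in\FF(J-\eps,k)$ and all $\varphi$.
\item[\textup{(d)}] For some $\eps>0$, problem \eqref{P} has at least one solution for all $f\in\FF(J-\eps,k)$ and all $\varphi$.
\end{itemize}
When they hold, we have, for all $x\in D$ and $0\le\psi\in C(\partial D)$,
\begin{equation}\label{exact}
\Delta_\psi(x)=\sup_{|\beta|\le k}E_x\big[Z_\tau^\beta\psi(X_\tau)\big].
\end{equation}
\end{theorem}

\begin{proof}
Assume (a). The gauges are uniformly bounded by Theorem \ref{alt}, so (b) follows from Theorem \ref{exist} and \eqref{stab}. By Corollary \ref{spec}(i), condition (a) persists for $J-\eps$ with small $\eps$. This gives (c) and (d).

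The upper bound in \eqref{exact} is \eqref{stab}. For $\psi>0$, the lower bound follows from Lemma \ref{lower} with $R=0$, by comparing $u_n$ with the zero solution. For $\psi\ge0$, apply that lemma to $\psi+\delta$. By (b), replacing $\psi+\delta$ by $\psi$ changes the solutions by at most $C\delta$.

\emph{Proof that \textup{(b)} implies \textup{(a)}.} Fix $\beta$, and put $R=|Q-\ip\beta{\nabla v}+c^\beta|$. Let $I$ be the set of $\mu\in[0,1]$ for which $\A^\beta-\mu R$ is gaugeable. For $\mu=1$, the functional is at most a constant times a stochastic exponential. So $I$ is an interval containing $1$. It is relatively open by Corollary \ref{spec}(i).

For $\mu\in I$, Lemma \ref{lower} with $\psi=1$ shows that the gauge of $\A^\beta-\mu R$ is bounded by the constant in (b). By monotone convergence, $\inf I\in I$. Hence $0\in I$.

\emph{Proof that \textup{(c)} implies \textup{(a)}.} Suppose (a) fails, and let $\eps>0$. Take $\beta$ and $\phi$ from Theorem \ref{alt}(II), and $\theta_n$ from Lemma \ref{phase}. Let $T$ and $T_n$ be the operators of Corollary \ref{spec}(ii) for $\A^\beta$ and $\A^\beta-r_{\theta_n}$. Since $T\phi\ge\phi$, we have $\rho(T)\ge1$. By Cauchy--Schwarz and dominated convergence,
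\[
\|T-T_n\|_{L^2\to L^2}^2\le C\int_DE_x\Big[(Z_1^\beta)^2\big(1-e^{-\int_0^1r_{\theta_n}ds}\big)^2;1<\tau\Big]dx\longrightarrow0.
\]
A nonzero eigenvalue of the compact operator $T$ is isolated, so it is a limit of eigenvalues of $T_n$ \cite[Section IV.3]{Ka}. Thus $\rho(T_n)>e^{-\eps}$ for some $n$.

By Corollary \ref{spec}(ii), $\A^\beta-r_{\theta_n}+\eps$ is not gaugeable. Applied to this operator, Theorem \ref{alt}(II) gives $0\le r\in\K$ and $w\in\D$, positive in $D$ and zero on $\partial D$, with
\[
(\A^\beta-r_{\theta_n}+\eps-r)w=0.
\]
Lemma \ref{rotate}, with $R=r-\eps$, produces a linear $f\in\FF(J-\eps,k)$ and a nonzero solution with $\varphi=0$. So (c) fails.

\emph{Proof that \textup{(d)} implies \textup{(a)}.} Suppose (a) fails, and keep this $f$. The linear operator
\[
KU=G\big[(\nabla U)B+QU+hf(\cdot,U/h,\nabla(U/h))\big]
\]
is compact on $\B$ by Lemma \ref{compact}. By \eqref{htr} and Lemma \ref{green}, for $F\in\K^m$, a function $u$ solves \eqref{P} with nonlinearity $f+F/h$ and $\varphi=0$ exactly when $U=hu\in\B$ and $U-KU=GF$.

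Thus $\mathrm{Id}-K$ is not injective. By the Fredholm alternative, some $Y\in\B$ lies outside its range. So does $KY=Y-(\mathrm{Id}-K)Y$, which has the form $GF$ with $F\in\K^m$. The problem for $f+F/h\in\FF(J-\eps,k)$ and $\varphi=0$ therefore has no solution.
\end{proof}

We now remove the Kato condition on $J$ and $k^2$. If $\FF(J,k)$ is nonempty, then (A.1) and (A.3) force $J^+\in\K$.

\begin{theorem}\label{main2}
Let $J$ and $k\ge0$ be any real Borel functions for which $\FF(J,k)$ is nonempty. If $m=1$, assume also that $k^2\in\G$. Then $\FF(J,k)$ is uniformly well posed if and only if
\begin{equation}\label{cond}
k^2\in\G\qquad\text{and}\qquad\sup_{|\beta|\le k}\ \sup_{x\in D}E_xZ^\beta_\tau<\infty.
\end{equation}
In this case \eqref{exact} holds.
\end{theorem}

\begin{proof}
Put $D_n=\{k+J^-\le n\}$, $k_n=k1_{D_n}$ and $J_n=J^+-J^-1_{D_n}$. Then $J_n,k_n^2\in\K$ and $\FF(J_n,k_n)\subset\FF(J,k)$.

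Assume uniform well-posedness. By Theorem \ref{main1}, the right side of \eqref{exact} for $(J_n,k_n)$ is at most $\Delta_\psi(x)\le C\|\psi\|_\infty$. Take $\beta=0$ and $\psi=1$. Jensen's inequality shows that $G(\chi k_n^2+J^-1_{D_n})$ is bounded uniformly in $n$, so $k^2,J^-\in\G$.

For a control $\beta$, the functionals attached to $(J_n,k_n,\beta1_{D_n})$ at time $\tau$ converge in probability to $Z^\beta_\tau$. Fatou's lemma gives \eqref{cond} and the lower bound in \eqref{exact}.

Conversely, assume \eqref{cond}, with bound $C_0\ge1$. Again $J^-\in\G$, by Jensen's inequality. Uniqueness, the uniform estimate and the upper bound in \eqref{exact} follow from \eqref{stab}. It remains to prove existence.

\emph{Step 1: a higher moment of the functionals.} We use Gehring's argument, as for exponentials of BMO martingales \cite{Kaz}. Write $Z=Z^\beta$ and $Z^*=\sup_{t\le\tau}Z_t$. Since $E_x|\log Z_\tau|$ is bounded uniformly in $x$ and $\beta$, there is $\delta\in(0,1)$ with $P_x(Z_\tau>\delta)\ge1/2$ for all $x$ and $\beta$. The strong Markov property at the first time $Z$ reaches $l\ge1$ gives
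\begin{equation}\label{gehring}
E_x[Z_\tau;Z^*\ge l]\le C_0l\,P_x(Z^*\ge l)\le2C_0l\,P_x(Z_\tau>\delta l).
\end{equation}
Multiply by $\nu l^{\nu-1}$, where $0<\nu\le1$, and integrate over $[1,L]$. We get
\[
E_x[Z_\tau(Z_\tau\wedge L)^\nu]\le C_0+2C_0\nu\delta^{-2}E_x[Z_\tau(Z_\tau\wedge L)^\nu].
\]
Choose an integer $N$ with $\nu=1/(N-1)\le\delta^2/(4C_0)$. Then $E_xZ_\tau^{1+\nu}\le2C_0$, and \eqref{gehring} bounds $E_x(Z^*)^{1+\nu}$ as well.

Let $u$ and $F$ be as in Theorem \ref{apriori}, and let $\sigma$ be the exit time from an open subset of $D$. By \eqref{est}, H\"older's inequality and \eqref{kac},
\begin{equation}\label{local}
|u(x)|\le C\big(E_x|u(X_\sigma)|^N\big)^{1/N}+C\sup_yE_y\int_0^\sigma F\,ds.
\end{equation}

\emph{Step 2: approximation.} Given $f\in\FF(J,k)$, let $f_n=f$ on $D_n$ and $f_n=-J^+y$ off $D_n$. Then $f_n\in\FF(J_n,k_n)$, and the gauges for $(J_n,k_n)$ are at most $C_0$. Theorem \ref{main1} gives solutions $u_n$ with boundary data $\varphi$. They are uniformly bounded, by \eqref{local} with $\sigma=\tau$ and $F=|f(\cdot,0,0)|$.

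Put $U_n=hu_n$ and $F_n=-L_0U_n$. By Cauchy--Schwarz, $k|\nabla v|\in\K$. Hence
\[
|F_n|\le F_*+\gamma|\nabla U_n|,
\]
where $F_*\in\K$ is independent of $n$, and $\gamma=k+|B|$ satisfies $\gamma^2\in\G$. By \eqref{energy}, both $\|U_n\|_\B$ and $\|G|F_n|\|_\infty$ are bounded.

\emph{Step 3: equicontinuity.} Fix $x_0\in\bar D$. Put $y_n=U_n(x_0)$, and let $\sigma_r$ be the exit time from $D\cap B(x_0,r)$. The function $u_n-y_n/h$ satisfies \eqref{diffineq} with
\[
F=\big|\A(y_n/h)+f_n(\cdot,y_n/h,\nabla(y_n/h))\big|\le F_{**},
\]
where $F_{**}\in\K$ is independent of $n$. By \eqref{local} and \eqref{kac}, for $x\in D\cap B(x_0,r)$,
\begin{equation}\label{osc}
|U_n(x)-y_n|\le C\big(E_x|U_n(X_{\sigma_r})-y_n|\big)^{1/N}+o(1),
\end{equation}
where $o(1)\to0$ as $r\to0$, uniformly in $n$ and $x$.

Suppose $x_0\in\partial D$. The expectation in \eqref{osc} is at most $CP_x(\sigma_r<\tau)$ plus the oscillation of $h\varphi$ on $\partial D\cap\bar B(x_0,r)$. For fixed $r$, this probability tends to $0$ as $x\to x_0$, by (F.1) and (F.2). This gives equicontinuity at $x_0$.

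Suppose $x_0\in D$ and $r<\dist(x_0,\partial D)$. For $|x-x_0|<r/2$, Harnack's inequality lets us replace $E_x$ by $CE_{x_0}$ in \eqref{osc}. For $t>0$, write
\[
U_n=\Pi(h\varphi)+P_t^DGF_n+A_n,\qquad A_n(y)=E_y\int_0^{t\wedge\tau}F_n\,ds.
\]
For fixed $t$, the first two terms are equicontinuous by (F.2). By Cauchy--Schwarz and the strong Markov property,
\[
|A_n(x_0)|+E_{x_0}|A_n(X_{\sigma_r})|\le2\eta_{F_*}(t)+C\Big(E_{x_0}\int_0^{(\sigma_r+t)\wedge\tau}\gamma^2ds\Big)^{1/2}.
\]
The right side tends to $0$ as $r,t\to0$, because $G(\gamma^2)(x_0)<\infty$. Hence $E_{x_0}|U_n(X_{\sigma_r})-y_n|\to0$ as $r\to0$, uniformly in $n$. This gives equicontinuity at $x_0$.

\emph{Step 4: the limit.} A subsequence of $U_n$ converges uniformly on $\bar D$. By \eqref{energy} applied to differences, it converges in $\B$, to some $hu$. By (A.2), (A.3) and $k\in L^2_{\rm loc}(D)$, we have $f_n(\cdot,u_n,\nabla u_n)\to f(\cdot,u,\nabla u)$ in $L^1_{\rm loc}(D)$. Thus $u$ solves \eqref{P}.
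\end{proof}

\begin{remark}
In \cite[Theorem 5.1]{Z}, $m=1$, $k=0$, and $f$ is bounded; continuity in $y$ is understood, as in Section 3 of that paper. Boundedness forces $J\le0$. The hypothesis there, that $\A-2J$ is gaugeable, therefore implies that $\A-J$ and $\A$ are gaugeable. Uniqueness follows from \eqref{stab}, and existence from Theorem \ref{exist} with $J=k=0$. So that theorem holds with $J$ in place of $2J$, for merely measurable $J$.
\end{remark}

\begin{remark}
When $\hat b=0$, condition \eqref{Lp} implies (a). Under the law of the diffusion with drift $b$, the functional becomes $\mathcal E(N)\exp\int(q+c^\beta)ds$, where $d\langle N\rangle\le|\beta|^2ds/\lambda$. With $p'=p/(p-1)$,
\[
\mathcal E(N)=\mathcal E(p'N)^{1/p'}e^{\langle N\rangle/(2(p-1))},\qquad\frac{|\beta|^2}{p-1}+k^2-|\beta|^2\le\frac{k^2}{\min(p-1,1)}.
\]
H\"older's inequality gives the claim. The next example shows that the converse fails.
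\end{remark}

\subsection{The threshold}

In both examples $\A=\frac12\Delta$ and $m\ge2$. They show that, exactly at the threshold, uniqueness may either fail or hold.

\begin{example}
Let $D=B(0,R)$, $J=0$, and let $k>0$ be constant. Let $\Psi$ be the regular radial solution of $\frac12\Delta\Psi=-\Psi$ with $\Psi(0)=1$, and let $j_1<j_2<\cdots$ be its positive zeros. By the product formula for Bessel functions,
\[
s(r):=-\frac{\Psi'(r)}{2\Psi(r)}=\sum_n\frac r{j_n^2-r^2}.
\]
So there is a unique $r_0\in(0,j_1)$ with $s(r_0)=1$, and $s'(r_0)>0$. Define $R_d$ by
\[
\int_{r_0}^{R_d}(r_0/t)^{d-1}e^{2(t-r_0)}dt=1.
\]
\emph{Existence for all $f\in\FF(0,k)$ and all $\varphi$ holds if and only if $kR<R_d$. The same is true of uniqueness.}

To prove this, scale so that $k=1$. Put $\phi=\sqrt\Psi$ on $[0,r_0]$, and
\[
\phi(r)=\phi(r_0)\Big(1-\int_{r_0}^r(r_0/t)^{d-1}e^{2(t-r_0)}dt\Big),\qquad r_0\le r\le R_d.
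\]
Redefine $s$ beyond $r_0$ as $-\phi'/\phi$. It satisfies
\[
s'+\frac{d-1}rs=1+2s^2\quad(r<r_0),\qquad s'+\frac{d-1}rs=2s+s^2\quad(r>r_0).
\]
Since $s'(r_0)=3-(d-1)/r_0>0$, the function $s$ cannot return to $1$ after $r_0$. Now $H(x,\phi,\nabla\phi)$ equals $\phi(1+s^2)/2$ where $s\le1$, and $\phi s$ where $s\ge1$. Hence $\HH\phi=0$. For $R<R_d$, the function $\phi$ is positive on $\bar D$, and Fatou's lemma gives (a).

For $R=R_d$, take the control $\beta$ with $\A^\beta\phi=0$, so that $|\beta|=\min(s,1)$. Put
\[
\theta(x)=\int_0^{|x|}\sqrt{(1-s^2)^+}\,dr,
\]
multiplied by the sign of $x$ if $d=1$. For $|x|<r_0$ we have $|\Delta\theta|\le C(d-1)/|x|+C(r_0-|x|)^{-1/2}$. So $\theta$ is a phase by \eqref{morrey}, and $r_\theta=0$. Lemma \ref{rotate} gives nonuniqueness. The Fredholm argument in Theorem \ref{main1} gives nonexistence. The case $kR>R_d$ reduces to $kR=R_d$ by decreasing $k$.

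By comparison, \eqref{Lp} is weakest at $p=2$, where it reads $kR<j_1$. Since $2s+s^2<1+2s^2$ for $s>1$, comparing the equations for $1/s$ gives $R_d>j_1$ in every dimension. For instance,
\[
R_1=\frac{\arctan\sqrt2}{\sqrt2}+\frac{\log3}2\approx1.225,\qquad\text{whereas}\qquad j_1=\frac\pi{2\sqrt2}\approx1.111.
\]
\end{example}

\begin{example}
Let $k(x)=2+\sum_{j\ge1}2^{-j}\cos(8^jx_1)$, so that $1\le k\le3$. Condition (a) holds for all constants $J\ge9/2$. It fails for very negative $J$, because $E_xe^{c\tau}=\infty$ for large $c$. By Corollary \ref{spec}(i), the constants for which it holds form an open half-line $(J_*,\infty)$.

\emph{For $J=J_*$, condition \textup{(a)} fails, but \eqref{P} has at most one solution for every $f\in\FF(J_*,k)$.} Thus one cannot take $\eps=0$ in (c).

Suppose $u\not\equiv0$ is the difference of two solutions with the same boundary data. Take $w=|u|$ and $\beta$ as in the proof of Theorem \ref{apriori}, and $T$ as in Corollary \ref{spec}. Let $\sigma_0$ be the exit time from $\{w>0\}$. Stopping \eqref{ito} at $1\wedge\sigma_\delta$ and letting $\delta\to0$, we obtain
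\[
Tw(x)\ge w(x)+E_x\int_0^{1\wedge\sigma_0}Z_s^\beta\A^\beta w\,ds\ge w(x).
\]
Since $\A^\beta-\eps$ is gaugeable for every $\eps>0$, it follows that $\rho(T)=1$. The Krein--Rutman theorem gives a nonzero $\zeta\ge0$ with $T^*\zeta=\zeta$. Because $p^D>0$, we have $\zeta>0$ a.e. Hence $Tw=w$ a.e., and so $\A^\beta w=0$ on $\{w>0\}$.

The coefficients of this equation are bounded, so $w$ is $C^1$ on $\{w>0\}$. On a small ball around a maximum point of $w$, we have $|\nabla w|<kw$. There \eqref{defect} reads
\[
0\ge\frac{(|\nabla u|-kw)^2}{2w},\qquad\text{so that}\qquad k=|\nabla u|/w.
\]

On the other hand, $\Delta u\in L^1_{\rm loc}$. Representing $u$ locally as a Newtonian potential shows that $\nabla u(\cdot+y)-\nabla u$ is $O(|y|^{1/2})$ in $L^1_{\rm loc}$. Let $\vartheta\ge0$ be a nonzero smooth function supported in the small ball. Then $\vartheta k$ has the same $L^1$ modulus of continuity, so its Fourier transform is $O(|\xi|^{-1/2})$. But at $\xi=(8^j,0,\dots,0)$ this transform is asymptotic to $2^{-j-1}\int\vartheta\,dx$, which is not $O(8^{-j/2})$. This contradiction proves uniqueness.
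\end{example}

\end{document}
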